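\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Real realizations of planar Laman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A rigid framework of bars and joints can usually be assembled in the plane
in many ways. For general bar lengths, the number of complex assemblies is
an invariant of the underlying graph. The number of real assemblies varies
with the lengths, and its maximum is much harder to find.

A {\em Laman graph} has $n$ vertices and $2n-3$ edges, and no $k\geq 2$ of
its vertices span more than $2k-3$ edges. These are the graphs which are
minimally rigid in the plane~\cite{Laman,PG}. Given lengths $\ell_e$, a
{\em realization} of such a graph $G$ places each vertex $v$ at a point
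$(\xi_v,\eta_v)$ of $\R^2$ or $\C^2$ so that
$$
(\xi_u-\xi_v)^2+(\eta_u-\eta_v)^2\ =\ \ell_e^2
\qquad\mbox{for each edge }e=uv.
$$
We count realizations up to translation and rotation, so that a triangle
has two. Let $c(G)$ be the number of complex realizations for general
lengths, and let $r(G)\leq c(G)$ be the largest number of real realizations
that occurs on a nonempty open set of real lengths. Call $G$ {\em fully
real} if $r(G)=c(G)$. Not every Laman graph is fully real, as Jackson and
Owen~\cite{JO} showed.

How large can $r(G)$ be for a graph with $n$ vertices? Borcea and
Streinu~\cite{BS} proved the upper bound $\binom{2n-4}{n-2}$, and gave
examples with $\Omega(2.28^n)$ real realizations. The base of the upper
bound was later reduced from $4$ to about $3.46$~\cite{BET}. That of the
lower bound was raised to about $2.300$ by Emiris and Moroz~\cite{EM}, and
to about $2.378$ by Bartzos, Emiris, Legersk\'y, and
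Tsigaridas~\cite{BELT}. Each of these lower bounds comes from finding good
lengths for one small graph, with $6$, $7$, or $10$ vertices, and gluing
copies of it. The same procedure gave the base $2.507$ for complex
realizations~\cite{GKT}.

We determine $r(G)$ for an infinite class of graphs. For a graph $H$, which
may have loops and multiple edges, let $\tau(H)$ be the number of ways to
color its edges red and blue so that each color forms a spanning tree. If
$T$ is a triangle in $G$, then $G/T$ is obtained by deleting the edges of
$T$ and identifying its vertices.

\begin{thm}\label{thm:real}
Let $G$ be a Laman graph embedded in the sphere so that every face is a
triangle or a quadrilateral. Then $G$ is fully real. If $T$ is a triangular
face, then
$$
r(G)\ =\ c(G)\ =\ 2\,\tau(G/T).
$$
\end{thm}

By Euler's formula, such a graph has exactly two triangular faces. For the
triangular prism, $G/T=K_4$ and we recover the $24$ real realizations used
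in~\cite{BS}. For the cube with one edge contracted, $G/T$ is the wheel
with four spokes and we obtain $56$, the number found in~\cite{EM}. Large
members of this class improve the lower bound.

\begin{thm}\label{thm:growth}
Let $K=\sum_{j\geq0}(-1)^j(2j+1)^{-2}$ be Catalan's constant, and set
$$
\mu\ =\ \tfrac14\,e^{8K/\pi}\ =\ 2.5758\ldots
$$
There are fully real planar Laman graphs $G_n$ with $n$ vertices such that
$r(G_n)\geq\mu^{\,n-o(n)}$.
\end{thm}

We do not determine the exponential growth rate of the maximum of $r(G)$,
and we do not claim that $\mu$ is optimal, even for the graphs of
Theorem~\ref{thm:real}.

The mechanism is already visible in one quadrilateral. Four unit vectors in
the plane sum to zero only if they cancel in pairs. Thus the configuration
space of a rhombus has three real branches (see~\cite{KM}): the
parallelograms, and the two families in which it is folded along a
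diagonal. On each branch the directions of the edges obey linear equations,
and two branches meet only where the rhombus is collinear. If every
quadrilateral face is a rhombus, then choosing a branch in each face reduces
the realization problem to linear algebra.

Solutions of a real system that are free of multiplicities stay real under
small deformations; Sottile~\cite{Sottile} applies this repeatedly, along
chains of degenerations, to obtain fully real enumerative problems. The
equilateral framework itself is too degenerate for a single such step. It
may flex, and different choices of branches may give the same realization.
We separate these by changing one edge length for each face in turn.

In \S 2 we count the choices of branches that will survive this process.
Theorem~\ref{thm:real} is proved in \S 3. In \S 4 we estimate the count for
a large piece of the square grid and deduce Theorem~\ref{thm:growth}.

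\section{Pairings and Spanning Trees}

The two lemmas in this section are forms of a theorem of Panzer and
Yeats~\cite{PY}, who identified the Martin invariant of a regular graph with
a number of partitions into spanning trees. We include proofs of the
versions that we need.

\subsection{Splitting a vertex}
Let $w$ be a vertex of degree $4$ in a graph $H$, with no loop at $w$. A
{\em pairing} at $w$ is one of the three partitions $\pi$ of its four edges
into two pairs. The graph $H_\pi$ is obtained by removing $w$ and joining
the edges of each pair into a single edge.

\begin{lemma}\label{lem:split}
$\tau(H)=\sum_\pi\tau(H_\pi)$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_4$ be the other ends of the edges at $w$. Fix a coloring
of the edges of $H-w$. We show that it has equally many extensions counted
by either side. There are none unless both colors are forests on the
vertices of $H-w$. A forest with $k$ components needs $k$ more edges to
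become a spanning tree of $H$, and $k-1$ more to become one of $H_\pi$. So
we may assume that the numbers of red and blue components sum to $4$.

If both numbers are $2$, then each side counts the two-element subsets
$\{i,j\}$ of $\{1,2,3,4\}$ such that $v_i$ and $v_j$ lie in different red
components and the remaining two lie in different blue components.

Otherwise one color is a spanning tree of $H-w$ and the other, say red, has
three components. The left side counts the triples among $v_1,\ldots,v_4$
which meet all red components. The right side counts the pairings whose two
new edges connect the red forest. Both counts are $2$ if $v_1,\ldots,v_4$
meet all red components, and both are $0$ if they do not.
\end{proof}

\subsection{Strands}
Let $w_1,\ldots,w_q$ be distinct vertices of degree $4$ in a loopless graph
$H$, and let $\sigma=(\pi_1,\ldots,\pi_q)$ consist of a pairing at each. The
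{\em $k$-strands} of $\sigma$ are the classes of the equivalence relation on
the edges of $H$ generated by the pairs in $\pi_1,\ldots,\pi_k$. We call
$\sigma$ {\em admissible} if, for each $k$, the four edges at $w_k$ lie in
four different $(k-1)$-strands.

When we split $w_1,w_2,\ldots$ in turn, the edges of the graph reached after
$k-1$ steps are the $(k-1)$-strands. Admissibility says that this graph has
no loop at $w_k$. Write $H_\sigma$ for the final graph. As $\tau$ vanishes
on graphs with a loop, Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:sum}
\tau(H)\ =\ \sum_{\sigma\ \mathrm{admissible}}\tau(H_\sigma).
\end{equation}

Now let $\Gamma$ be a loopless graph whose vertices are $w_1,\ldots,w_q$, of
degree $4$, and $s,t$, of degree $3$. An admissible sequence for $\Gamma$ is
{\em good} if the three edges at $s$ lie in different $q$-strands.

\begin{lemma}\label{lem:good}
The number of good sequences is $\tau(\Gamma-s)$. In particular, it does not
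depend on the order of $w_1,\ldots,w_q$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be any graph, possibly with loops, in which $s$ and $t$ have
degree $3$ and the other $q'$ vertices have degree $4$. If there is a loop
at $s$, then $\Gamma'-s$ has $q'+1$ vertices and $2q'+1$ edges, so
$\tau(\Gamma'-s)=0$. We claim that, for a vertex $w$ of degree $4$ without a
loop,
$$
\tau(\Gamma'-s)\ =\ \sum_\pi\tau(\Gamma'_\pi-s).
$$
Let $j$ be the number of edges joining $w$ to $s$. For $j=0$ this is
Lemma~\ref{lem:split}.

For $j=1$, in each coloring counted on the left, two edges at $w$ have one
color and the third has the other. Deleting the third and joining the first
two gives a coloring of $\Gamma'_\pi-s$, where $\pi$ pairs the third edge
with $ws$. This is a bijection onto the colorings counted on the right.

For $j=2$, the left side is $2\tau(\Gamma'-s-w)$. Two pairings have
$\Gamma'_\pi-s=\Gamma'-s-w$, and the third creates a loop at $s$. For $j=3$,
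the left side is zero since $w$ has degree one in $\Gamma'-s$, and every
pairing creates a loop at $s$. This proves the claim.

A loop at $w$ makes $\tau(\Gamma'-s)$ zero. Hence $\tau(\Gamma-s)$ is the
sum of $\tau(\Gamma_\sigma-s)$ over admissible $\sigma$. If $\sigma$ is
good, then $\Gamma_\sigma$ consists of three edges from $s$ to $t$ and the
summand is $1$. If not, then $\Gamma_\sigma$ has a loop at $s$ and the
summand is $0$.
\end{proof}

\section{Deforming the Equilateral Framework}

A graph $G$ embedded in the sphere, possibly with multiple edges, is
{\em quadrangular} if every face is bounded by a cycle, two faces $T,T'$ are
triangles, and the remaining faces $f_1,\ldots,f_q$ are quadrilaterals. It
then has $n=q+3$ vertices and $2q+3=2n-3$ edges. Laman graphs with at least
three vertices are $2$-connected, so the graphs of Theorem~\ref{thm:real}
are quadrangular.

Identify the edges of $G$ with those of its dual graph $\Gamma$, and apply
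\S 2.2 with $w_k=f_k$, $s=T$, and $t=T'$. A pairing at $f_k$ is now a
pairing of its four sides. The graph $\Gamma-T$ is dual to $G/T$, and the
spanning trees of dual graphs are complements of each other. By
Lemma~\ref{lem:good}, the number of good sequences is
$$
N(G)\ :=\ \tau(\Gamma-T)\ =\ \tau(G/T).
$$

Orient the edges of $G$, and write the oriented boundary of a face $f$ as
$\sum_e\epsilon_{fe}\,e$. The boundaries of the faces other than $T'$ form a
basis of the cycle space. Thus complex numbers $z_e$ are the differences
along the edges of some function on the vertices if and only if
\begin{equation}\label{eq:face}
\sum_e\epsilon_{fe}\,z_e\ =\ 0
\end{equation}
for $f=T,f_1,\ldots,f_q$.

\begin{lemma}\label{lem:deform}
A quadrangular graph $G$ has at least $2N(G)$ real realizations for all edge
lengths in some nonempty open set. If $N(G)>0$, then $G$ is a Laman graph.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:real} using Lemma~\ref{lem:deform}]
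It remains to show that $c(G)\leq 2N(G)$. Take general lengths. As
in~\cite{CGGKLS}, let $x_e$ and $y_e$ be the differences of $\xi+i\eta$ and
of $\xi-i\eta$ along $e$. A complex realization, up to translation, is a
pair $x,y$ of solutions of~\eqref{eq:face} with $x_ey_e=\ell_e^2$ for all
$e$. (This description is studied tropically in~\cite{Tropical}.) Use a
rotation to make $x_e=y_e=\ell_e$ on one side of $T$. There are then two
possibilities for the values of $x$ and $y$ on the sides of $T$. Fix one.

The equations of $f_1,\ldots,f_q$ confine the other $2q$ coordinates of $x$
and of $y$ to affine subspaces $X,Y\subset\C^{2q}$. Their coefficient matrix
is the oriented incidence matrix of the connected graph $\Gamma-T$, with the
row of $T'$ omitted. So $X$ and $Y$ have dimension $q$. For a set $B$ of $q$
edges, the projection of either space to $\C^B$ is an isomorphism if the
complement of $B$ is a spanning tree of $\Gamma-T$, and is not dominant
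otherwise. The degrees of these projections, $1$ or $0$, are the
multidegrees of the closures $\overline X,\overline Y\subset(\PP^1)^{2q}$
(compare~\cite{AB}).

Let $\iota$ be the automorphism $y_e\mapsto\ell_e^2/y_e$ of $(\PP^1)^{2q}$.
It preserves multidegrees. The intersection number
$\overline X\cdot\iota(\overline Y)$ therefore counts the sets $B$ such that
both $B$ and its complement are spanning trees, and so equals $N(G)$. The
realizations in question are the points of
$\overline X\cap\iota(\overline Y)$ in $(\C^\times)^{2q}$. There are
finitely many, so they are isolated points of the intersection. Since
$(\PP^1)^{2q}$ is homogeneous, the intersection number bounds the number of
isolated points~\cite[\S 12.2]{Fulton}. Hence $c(G)\leq2N(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
Choose a spanning tree of $\Gamma$ rooted at $T'$, and number the
quadrilaterals in order of nonincreasing distance from the root in this
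tree. The edge between $f_k$ and its parent is then a side of $f_k$ which is
not a side of any of $f_1,\ldots,f_{k-1}$.

Write $z_e=\ell_e\exp(i\theta_e)$ with $\ell_e>0$ and
$\theta_e\in\R/2\pi\Z$, and fix a side $e_0$ of $T$. For a good sequence
$\sigma=(\pi_1,\ldots,\pi_q)$ and $0\leq k\leq q$, let $S_k(\sigma,\ell)$ be
the following system of $2q+3$ real equations in the $2q+3$ angles:
\begin{itemize}
\item $\theta_{e_0}=0$;
\item for $j\leq k$ and each pair $\{a,b\}$ of $\pi_j$, the equation
$\theta_a-\theta_b=0$ or $\theta_a-\theta_b=\pi$ which says that
$\epsilon_{f_ja}z_a$ and $\epsilon_{f_jb}z_b$ point in opposite directions;
\item the real and imaginary parts of~\eqref{eq:face} for
$f=T,f_{k+1},\ldots,f_q$.
\end{itemize}
In any solution, edges in the same $k$-strand are parallel. The system $S_0$
does not involve $\sigma$, and its solutions are the real realizations of
$G$. A solution is {\em simple} if the Jacobian matrix of the system is
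invertible there.

We prove the following by descending induction on $k$. There are positive
lengths $\ell$, equal to $1$ on all sides of $f_1,\ldots,f_k$, and for each
good $\sigma$ a simple solution $\theta^\sigma$ of $S_k(\sigma,\ell)$, such
that:
\begin{enumerate}
\item[(a)] If $e$ and $e'$ lie in different $k$-strands of $\sigma$, then
$\theta^\sigma_e-\theta^\sigma_{e'}$ is not a multiple of $\pi/2$.
\item[(b)] If $\sigma\neq\sigma'$ have the same first $k$ pairings, then
$\theta^\sigma\neq\theta^{\sigma'}$.
\item[(c)] In every $\theta^\sigma$, the sides of $T$ form a nondegenerate,
positively oriented triangle.
\end{enumerate}

For $k=q$, take all lengths equal to $1$ and make $T$ a positively oriented
equilateral triangle with $\theta_{e_0}=0$. This is a simple solution of the
three equations for the sides of $T$. By admissibility, each of the $2q$
pairs in $\sigma$ joins two previously distinct strands. These pairs thus
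form a forest on the set of $2q+3$ edges of $G$, with three components. As
$\sigma$ is good, each component contains one side of $T$. The linear
equations of $S_q$ therefore determine all other angles from those of $T$,
and the resulting solution is simple. Angles in different strands differ by
$\pm\pi/3$ modulo $\pi$, which gives (a). Condition (b) is vacuous.

Suppose that the assertion holds for some $k\geq1$. Let $a$ be a side of
$f_k$ not lying on $f_1,\ldots,f_{k-1}$. Given $\sigma$, name the other
sides so that $\pi_k$ has the pairs $\{a,b\}$ and $\{c,d\}$, and put
$u_e=\epsilon_{f_ke}z_e$. The system $S_{k-1}$ is obtained from $S_k$ by
replacing the two linear equations of $\pi_k$ with
\begin{equation}\label{eq:quad}
u_a+u_b+u_c+u_d\ =\ 0.
\end{equation}
Since the four lengths are equal, the linear equations
imply~\eqref{eq:quad}. Admissibility puts $a$ and $c$ in different
$k$-strands, so they are not parallel at $\theta^\sigma$, by (a). The partial
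derivatives $iu_a$ and $iu_c$ of the left side of~\eqref{eq:quad} are thus
independent over $\R$. Its differential has rank two, and so has the same
kernel as that of the two linear equations. Hence $\theta^\sigma$ is a
simple solution of $S_{k-1}(\sigma,\ell)$.

A point satisfying the linear equations of two different pairings at $f_k$
has all four sides of $f_k$ parallel. So $\theta^\sigma\neq\theta^{\sigma'}$
whenever $\sigma$ and $\sigma'$ differ at $f_k$, and (b) holds with $k-1$ in
place of $k$.

Now change $\ell_a$ to $1+\delta$. The sides of $f_1,\ldots,f_{k-1}$ still
have length $1$. For small $\delta>0$, the implicit function theorem
continues each of the finitely many $\theta^\sigma$ to a simple real
solution of $S_{k-1}$. Conditions (b) and (c) persist, as does (a) for edges
in different $k$-strands.

Consider two edges in the same $k$-strand but in different $(k-1)$-strands.
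They are parallel respectively to $a$ and $b$, or to $c$ and $d$, and their
angles differ by nearly a multiple of $\pi$. To obtain (a), it suffices to
show that for small $\delta>0$ neither $a,b$ nor $c,d$ are exactly parallel.

If $c$ and $d$ were parallel, then the nearly opposite unit vectors $u_c$
and $u_d$ would cancel. Then $u_a+u_b=0$ by~\eqref{eq:quad}, although
$|u_a|\neq|u_b|$. If $a$ and $b$ were parallel, then $u_a+u_b$, and hence
$u_c+u_d$, would be a nonzero real multiple of $u_a$. Since $|u_c|=|u_d|$,
the vector $u_a$ would be perpendicular to $u_c-u_d$. But at $\delta=0$ we
have $u_c-u_d=2u_c$, which is not perpendicular to $u_a$, by (a). So this
too is impossible for small $\delta$, and the induction is complete.

At $k=0$ we have $N(G)$ simple solutions of $S_0$, which are distinct by
(b). Their mirror images are $N(G)$ further simple solutions, by (c). All of
them persist for lengths in a neighborhood of $\ell$.

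If $N(G)>0$, this shows that the realizable length vectors contain a
nonempty open set. The distances among $k\geq2$ points in the plane range
over a set of dimension $2k-3$. So $k$ vertices of $G$ span at most $2k-3$
edges, and $G$ is a Laman graph.
\end{proof}

\section{The Square Grid}

We need quadrangular graphs with many good sequences. We first find many
admissible sequences on a piece of the square grid, and then close up its
boundary at subexponential cost.

Let $C_m$ be the square grid graph on the torus $(\Z/m\Z)^2$, with
$m\geq5$. It has $M=2m^2$ edges. Its number $t_m$ of spanning trees
satisfies $\log t_m=(4K/\pi+o(1))\,m^2$~\cite{Lyons,Wu}, so that
\begin{equation}\label{eq:entropy}
2^{-M}\,t_m^2\ =\ \mu^{\,m^2+o(m^2)}.
\end{equation}

A homogeneous polynomial is {\em stable} if it has no zero at which all
variables have positive real part. We use the following case of a theorem of
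Gurvits~\cite{Gurvits}. Let $p(x_1,\ldots,x_M)$ be stable and homogeneous of
degree $M$, with nonnegative coefficients and degree at most $2$ in each
variable. Then the coefficient of $x_1\cdots x_M$ in $p$ is at least
\begin{equation}\label{eq:gurvits}
2^{-M}\inf_{x_1,\ldots,x_M>0}\ \frac{p(x)}{x_1\cdots x_M}.
\end{equation}

\begin{lemma}\label{lem:torus}
There is a graph $H$, obtained by deleting two edges from $C_m$, with
$\tau(H)\geq 2^{-M}t_m^2/(4M^2)$.
\end{lemma}

By a {\em tiled disc} we mean a disc bounded by a cycle and subdivided into
faces bounded by $4$-cycles. Strands and admissible sequences are defined as
before, from pairings of the sides of its faces. To {\em attach} a
quadrilateral is to glue it along two or three consecutive boundary edges
and to put it last in the order of the faces.

\begin{lemma}\label{lem:close}
Let $\sigma$ be an admissible sequence on a tiled disc with $b\geq4$
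boundary edges. By attaching at most $b$ quadrilaterals, one can obtain a
tiled disc with four boundary edges, to which $\sigma$ extends as an
admissible sequence.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:growth} using
Lemmas~\ref{lem:torus} and~\ref{lem:close}]
Take $H$ as in Lemma~\ref{lem:torus}. For each deleted edge, mark two
consecutive rows of $C_m$ which contain its ends. Also mark one column. Let
$W$ be the set of unmarked vertices, in any order. They have degree $4$ in
$H$, and $|W|\geq m^2-5m$. After splitting them, at most $10m$ edges remain,
so each summand in~\eqref{eq:sum} is at most $2^{10m}$. There are thus at
least $2^{-10m}\tau(H)$ admissible sequences on $W$.

The set $W$ consists of one or two rectangular arrays of vertices, with no
edge between different arrays. Each array is dual to a rectangle tiled by
squares. If there are two rectangles, glue them along a single boundary
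edge. As they share only that edge, no two edges of one rectangle become
equivalent through the other, and admissible sequences remain admissible.
We obtain a tiled disc $D$ with at most $m^2$ faces and $b\leq6m$ boundary
edges. By~\eqref{eq:entropy}, it has at least $\mu^{m^2-o(m^2)}$ admissible
sequences.

Extend each of these by Lemma~\ref{lem:close}. A boundary edge lies on one
face and an interior edge on two, so every strand is a chain whose two ends
are boundary edges. Hence some two consecutive edges of the final boundary
lie in different strands. Complete the disc to a sphere with one more face,
and cut that face into triangles $T$ and $T'$ by a diagonal, so that these
two edges are sides of $T$. The diagonal is a strand by itself. We now have
a quadrangular graph and a good sequence on it.

The graph so obtained depends on the sequence with which we began. However,
there are at most $2b$ ways to attach each quadrilateral and two choices of
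diagonal, so the construction has at most
$2(2b+1)^b=\exp(O(m\log m))$ outcomes. One outcome $G$ therefore has
$$
N(G)\ \geq\ \mu^{\,m^2-o(m^2)}.
$$
It is a Laman graph by Lemma~\ref{lem:deform}, and it has at most
$m^2+6m+3$ vertices.

For large $n$, take $m=\lfloor\sqrt n\rfloor-3$. Joining a new vertex inside
$T'$ to two corners of $T'$ gives another quadrangular Laman graph, with
twice as many complex realizations. Repeat this until there are $n$
vertices, and call the result $G_n$. By Theorem~\ref{thm:real},
$$
r(G_n)\ =\ c(G_n)\ \geq\ c(G)\ =\ 2N(G)\ \geq\ \mu^{\,n-o(n)},
$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
Take a variable $x_e$ for each edge of $C_m$, and set
$$
\Psi\ =\ \sum_{S}\ \prod_{e\notin S}x_e,
\qquad
p\ =\ \Bigl(\sum_e\frac{\partial}{\partial x_e}\Bigr)^{2}\,\Psi^2,
$$
where $S$ runs over the spanning trees. Then $\Psi$ is homogeneous of degree
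$m^2+1$. So $p$ is homogeneous of degree $M$, with nonnegative coefficients
and degree at most $2$ in each variable.

Suppose that every $x_e$ has positive real part. By the matrix-tree theorem,
$\Psi(x)/\prod_ex_e$ is the determinant of the reduced Laplacian with
weights $1/x_e$. This symmetric matrix has positive definite real part, so
$\Psi(x)\neq0$. It follows that all roots of
$\lambda\mapsto\Psi^2(x+\lambda\mathbf{1})$ have negative real part, where
$\mathbf{1}=(1,\ldots,1)$. By the Gauss--Lucas theorem, its second
derivative does not vanish at $\lambda=0$. That is, $p(x)\neq0$, and $p$ is
stable.

The automorphisms of $C_m$ act transitively on its edges and preserve $p$.
Thus the mean of the exponent vectors of $p$, weighted by their
coefficients, is $\mathbf{1}$. For positive $x$, the inequality of
arithmetic and geometric means gives
$$
\frac{p(x)}{\prod_e x_e}\ \geq\ p(\mathbf{1})\ =\ (M+2)(M+1)\,t_m^2\ \geq\
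t_m^2.
$$

An ordered pair of spanning trees contributes to the coefficient of
$\prod_ex_e$ in $p$ only if the trees have no common edge. In that case
exactly two edges lie in neither tree, and the contribution is $8$.
By~\eqref{eq:gurvits}, there are at least $2^{-M}t_m^2/8$ such pairs. There
are fewer than $M^2/2$ possibilities for the two unused edges. Delete the
two which occur most often.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Call two boundary edges {\em linked} if they are the ends of one strand.
Each boundary edge is linked to exactly one other, so $b$ is even. It
suffices to show that if $b\geq6$, then at most two attachments reduce $b$
by two.

If no two of some three consecutive boundary edges are linked, attach a
quadrilateral along them. Its fourth side is new, so any pairing of its
sides extends $\sigma$ admissibly. The boundary now has $b-2$ edges.

Suppose instead that every three consecutive edges contain a linked pair.
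Number the boundary edges $g_1,\ldots,g_b$ cyclically so that $g_2$ and
$g_3$ are not linked. Then $g_1$ is linked to one of $g_2,g_3$, and $g_4$ is
linked to the other. Attach a quadrilateral along $g_2,g_3$, with new sides
$g_2',g_3'$, and pair $g_2$ with $g_3$ and $g_2'$ with $g_3'$. This
extension is admissible. It links $g_1$ to $g_4$ and $g_2'$ to $g_3'$. No
two of the consecutive edges $g_3',g_4,g_5$ are then linked, and the first
case applies.
\end{proof}

\end{document}
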